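\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Tor{\mathsf T_d}
\def\e{\mathbf e}
\def\va{\mathbf a}
\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\vz{\mathbf z}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\sB{\mathsf B}
\def\sC{\mathsf C}
\def\sD{\mathsf D}
\def\sU{\mathsf U}
\def\eps{\varepsilon}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Better than square-root cancellation]
{On Weyl Sums with Better than Square-Root Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that for almost all $(x_1,\ldots,x_d)\in[0,1)^d$ we have
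$$
\left|\sum_{n=1}^N\exp\left(2\pi i(x_1n+\ldots+x_dn^d)\right)\right|
\ge N^{1/2-o(1)}
$$
for infinitely many $N$. We show that the set of coefficients for which
this fails has Hausdorff dimension at most $4d^{3/4}$. The proof combines
a restricted projection theorem with an uncertainty principle for the
parabola. By a second method we show that for every $d\ge3$ the sums are
$o(N^{1/2})$ only on a set of dimension at most $d-1/2+1/(2d)$, and that
their exponent of growth is exactly $1/2$ almost everywhere for a class of
singular measures with no Fourier decay. The results allow arbitrary
weights of modulus one, and give lower bounds on the discrepancy of
polynomial sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Chen and Shparlinski~\cite{ChSh} proposed to sort real polynomials by the
rate of growth of their Weyl sums. They conjectured that the typical rate
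is $N^{1/2+o(1)}$, and asked for the Hausdorff dimension of the set of
polynomials with any other given rate. The conjecture is now a
theorem~\cite{CKMS}, and sums that grow faster than $N^{1/2}$ have been
studied in several papers. Here we are mainly concerned with sums that
grow more slowly.

For quadratic sums such questions can be treated with continued fractions,
as in the work of Hardy and Littlewood~\cite{HL}. No such tool is
available in higher degree. Moreover, mean value estimates applied at one
length $N$ lead to bounds on the dimension that become trivial as the
exponent approaches $1/2$. We obtain bounds that hold uniformly for all
exponents below $1/2$. For large degree they show that the exceptional set
has nearly full codimension.

\subsection{Set-up and background}

We identify $\Tor=(\R/\Z)^d$ with $[0,1)^d$ and write
$\e(t)=\exp(2\pi it)$. Let $\va=(a_n)_{n=1}^\infty$ be a sequence of
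\emph{weights}, by which we always mean complex numbers with $|a_n|=1$.
For $\vx\in\R^d$ we put
$$
P_\vx(t)=x_1t+\ldots+x_dt^d,\qquad
S_{\va,d}(\vx;N)=\sum_{n=1}^Na_n\e(P_\vx(n)),
$$
and
$$
\sigma_\va(\vx)=\limsup_{N\to\infty}
\frac{\log|S_{\va,d}(\vx;N)|}{\log N}.
$$
We omit $\va$ when all the weights are equal to $1$. The problem posed
in~\cite[Section~6.2]{ChSh} is to find the Lebesgue measure and the
Hausdorff dimension of the level sets
$$
\Omega_\alpha=\{\vx\in\Tor:~\sigma(\vx)=\alpha\}.
$$

By the Menshov--Rademacher theorem, $\sigma(\vx)\le1/2$ almost everywhere,
see~\cite[Appendix~A]{ChSh}. Chen, Kerr, Maynard and
Shparlinski~\cite{CKMS} proved that for $d\ge2$, any weights and almost
all $\vx$, the sum $|S_{\va,d}(\vx;N)|$ has order $N^{1/2}$ for infinitely
many $N$. Hence $\Omega_{1/2}$ has full measure, and
$$
\cZ_{\va,d}=\{\vx\in\Tor:~\sigma_\va(\vx)<1/2\}
$$
is a null set. This is the closest earlier result to ours. For $d\ge3$ we
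know of no earlier nontrivial bound on $\dim\cZ_{\va,d}$, even without
weights.

For $\alpha>1/2$, let $\cE_{\alpha,d}$ be the set of $\vx$ with
$|S_d(\vx;N)|\ge N^\alpha$ for infinitely many $N$. Its dimension is
estimated in~\cite{BCS,ChSh,ChShH} and is known for $d=2$, see~\cite{BCS}.
For $d\ge3$ the upper bound of~\cite{ChShH} tends to $d$ as
$\alpha\to1/2$. Sums that are small along a subsequence of lengths, a much
weaker requirement than $\sigma(\vx)<1/2$, are considered
in~\cite{ChShS}.

\subsection{Main results}

Our main result is the following.

\begin{theorem}\label{thm:main}
For any integer $d\ge2$ and any weights $\va$ we have
$$
\dim\cZ_{\va,d}\le4d^{3/4}.
$$
\end{theorem}

In particular,
$$
\dim\bigcup_{\alpha<1/2}\Omega_\alpha\le4d^{3/4},
\qquad\text{while}\qquad\dim\Omega_{1/2}=d.
$$
Thus every subset of $\Tor$ of dimension greater than $4d^{3/4}$ contains
a point whose sums reach $N^{1/2-o(1)}$ infinitely often. We do not expect
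the bound to be sharp, see Conjecture~\ref{conj:all}.

Theorem~\ref{thm:main} is nontrivial for $d>256$. The next result shows
that $\dim\Omega_\alpha$ is discontinuous at $\alpha=1/2$ for every
$d\ge3$, and it applies to a larger exceptional set.

\begin{theorem}\label{thm:gap}
For any integer $d\ge3$ and any weights $\va$ we have
$$
\dim\{\vx\in\Tor:~S_{\va,d}(\vx;N)=o(N^{1/2})\}\le d-\frac12+\frac1{2d}.
$$
\end{theorem}

The method behind Theorem~\ref{thm:gap} also controls large values.
Consider the map of $\Tor$ induced by $P(t)\mapsto P(2t)$, that is,
\begin{equation}\label{eq:map}
(x_1,x_2,\ldots,x_d)\mapsto(2x_1,4x_2,\ldots,2^dx_d).
\end{equation}
The Lebesgue measure has entropy $\frac12(d^2+d)\log2$ for this map.

\begin{theorem}\label{thm:erg}
Let $d\ge3$ and let $\mu$ be an ergodic invariant probability measure for
the map~\eqref{eq:map}, of entropy greater than $\frac12(d^2+1)\log2$.
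Then for any weights $\va$ we have $\sigma_\va(\vx)=1/2$ for $\mu$-almost
all $\vx$. In particular, $\mu(\cE_{\alpha,d})=0$ for every $\alpha>1/2$.
\end{theorem}

Upper bounds almost everywhere for measures with decaying Fourier
transform are given in~\cite{ChShR}. Apart from the Lebesgue measure, the
measures in Theorem~\ref{thm:erg} are singular and their Fourier
coefficients do not tend to zero.

\subsection{Applications to uniform distribution modulo one}

Let
$$
D_d(\vx;N)=\sup_{0\le a<b\le1}
\left|\#\{1\le n\le N:~\{P_\vx(n)\}\in[a,b)\}-(b-a)N\right|
$$
be the discrepancy of the fractional parts $\{P_\vx(n)\}$. The
Koksma--Hlawka inequality~\cite[Theorem~1.14]{DrTi} gives
$S_d(\vx;N)=O(D_d(\vx;N))$. Hence Theorems~\ref{thm:main}
and~\ref{thm:gap} have the following consequence.

\begin{cor}
Let $d\ge3$.
\begin{itemize}
\item[(i)] Outside a set of $\vx\in\Tor$ of dimension at most $4d^{3/4}$,
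for every $\eps>0$ we have $D_d(\vx;N)\ge N^{1/2-\eps}$ for infinitely
many $N$.
\item[(ii)] The set of $\vx\in\Tor$ with $D_d(\vx;N)=o(N^{1/2})$ has
dimension at most $d-1/2+1/(2d)$.
\end{itemize}
\end{cor}

\section{Preliminaries}

\subsection{Notation and conventions}

We write $U\ll V$, $V\gg U$ or $U=O(V)$ if $|U|\le cV$, and $U\asymp V$ if
$U\ll V\ll U$. The constant $c$ may depend on $d$ and on parameters that
are fixed before $N$ is chosen, such as $\eps$, but never on $N$. We
assume that $N$ is large in terms of these parameters.

The Lebesgue measure is denoted by $\lambda$, and $\Av$ denotes the
Lebesgue average over the indicated range. The norm $|\cdot|$ of a vector
is the maximum norm. We put $a_n=0$ for $n\le0$ and
$$
\Delta=d(d+1)/2.
$$

Through $\vx\mapsto P_\vx$ we identify $\R^d$ with the space of real
polynomials of degree at most $d$ \emph{modulo constants}. Thus such a
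polynomial can be added to a vector $\vx$.

\subsection{Measures on dyadic boxes}

A \emph{dyadic box} is a product of intervals of the form
$[a2^b,(a+1)2^b)$ with $a,b\in\Z$. For an integer $k\ge0$, let
$\sC_k(\vx)$ be the dyadic box containing $\vx$ with side lengths
$2^{-k},2^{-2k},\ldots,2^{-dk}$.

If a Borel set in $[0,1)^d$ has dimension greater than $s>0$, then by the
Frostman lemma~\cite[Theorem~8.8]{Mat} it carries a probability measure
$\mu$ which gives mass $O(\rho^s)$ to every cube of side $\rho$. For
$h=1,\ldots,d$ the box $\sC_k(\vx)$ is covered by $2^{kh(h-1)/2}$ cubes of
side $2^{-hk}$. Hence
\begin{equation}\label{eq:frost}
\mu(\sC_k(\vx))\ll2^{-k(hs-h(h-1)/2)}.
\end{equation}

Given a probability measure $\mu$ on $[0,1)^d$ and numbers $\gamma>0$ and
$A\ge1$, let $\cG_m(\gamma,A)$ be the set of $\vx$ such that
\begin{equation}\label{eq:G}
0<\mu(\sC_m(\vx))\le A2^{-\gamma k}\mu(\sC_{m-k}(\vx)),
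\qquad k=0,\ldots,m.
\end{equation}
This is a union of boxes $\sC_m$. The following is a form of the Pliss
lemma on hyperbolic times.

\begin{lemma}\label{lem:scales}
Suppose that $\mu(\sC_k(\vx))\ll2^{-\gamma_0k}$ uniformly in $k$ and
$\vx$, and let $0<\gamma<\gamma_0$. Then
$$
\limsup_{m\to\infty}\mu(\cG_m(\gamma,1))>0.
$$
\end{lemma}

\begin{proof}
For $\mu$-almost all $\vx$ the numbers
$b_k=2^{\gamma k}\mu(\sC_k(\vx))$ are all positive. Their running minimum
can decrease at time $k$ only if $\vx\in\cG_k(\gamma,1)$, and its binary
logarithm then decreases by at most
$$
\iota_k(\vx)=\log_2\frac{\mu(\sC_{k-1}(\vx))}{\mu(\sC_k(\vx))}.
$$
Since $b_0=1$ and $b_m\ll2^{-(\gamma_0-\gamma)m}$, we obtain
$$
\sum_{k=1}^m\mathbf 1_{\cG_k(\gamma,1)}(\vx)\iota_k(\vx)
\ge(\gamma_0-\gamma)m-O(1).
$$
Each box $\sC_{k-1}$ splits into $2^\Delta$ boxes $\sC_k$, and
$p(\log p)^2$ is bounded on $(0,1]$, so $\int\iota_k^2\,d\mu\ll1$.
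Integrating and using the Cauchy--Schwarz inequality, we get
$\sum_{k\le m}\mu(\cG_k(\gamma,1))^{1/2}\gg m$ for large $m$.
\end{proof}

\subsection{Restricted projections}

For $1\le r\le d$, $t\in[0,1]$ and $\vy\in\R^d$ let
$$
\pi_t(\vy)=\bigl(P_\vy'(t),\ldots,P_\vy^{(r)}(t)\bigr).
$$
Then $|\pi_t(\vy)|$ is comparable to the length of the orthogonal
projection of $\vy$ onto the span $V_t$ of the first $r$ derivatives of
the curve $(t,\ldots,t^d)$. Tile $\R^d$ by \emph{slabs} with $r$ sides of
length $\delta$ parallel to $V_t$ and $d-r$ sides of length $1$.

We use the following theorem of Gan, Guo and
Wang~\cite[Theorem~2.1]{GGW}. Let $0<\alpha<r$ and $\zeta>0$. For each $t$
in a $\delta$-net choose some slabs of the corresponding tiling, and let
$\mathcal W$ be the family of all chosen slabs. Let $\nu$ be a measure on
the unit ball which gives mass $O(\rho^\alpha)$ to every ball of radius
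$\rho$. If every point of the support of $\nu$ lies in at least
$\delta^{\zeta-1}$ slabs of $\mathcal W$, then
\begin{equation}\label{eq:GGW}
\#\mathcal W\gg\nu(\R^d)\,\delta^{-1-\alpha+10^{10d}\sqrt\zeta}.
\end{equation}
We need it in the following form.

\begin{lemma}\label{lem:proj}
For every $\eps\in(0,1)$ there is $c>0$ with the following property. Let
$\delta<1$ be a power of $2$, and let $\nu$ be a measure on $[0,1)^d$
which gives mass at most $\rho^r$ to every dyadic cube of side
$\rho\in[\delta,1]$. Then there are sets $\cA_t\subseteq[0,1)^d$ such that
$$
\int_0^1\nu\bigl([0,1)^d\setminus\cA_t\bigr)\,dt\ll\delta^c
$$
and such that, for every axis-parallel box $\Pi\subseteq\R^r$ with all
sides at least~$\delta$,
$$
\nu\bigl(\cA_t\cap\pi_t^{-1}(\Pi)\bigr)\ll\delta^{-\eps}\lambda(\Pi).
$$
\end{lemma}

\begin{proof}
Let $\cA_t$ be the set of $\vy$ with
$\nu\{\vy':|\pi_t(\vy'-\vy)|\le\delta\}\le\delta^{r-\eps}$. The second
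bound follows on covering $\Pi$ by cubes of side $\delta$.

For the first, let $\widetilde\nu$ be obtained by spreading $\nu$
uniformly over each dyadic $\delta$-cube. It gives mass $O(\rho^r)$ to
every ball of radius $\rho$. For each $t$ in a $\delta$-net, choose the
slabs whose dilate by a large constant has $\widetilde\nu$-measure at
least $\delta^{r-\eps}$. By bounded overlap,
$\#\mathcal W\ll\delta^{-1-r+\eps}$. If $\vy\notin\cA_t$, then the
$\delta$-cube of $\vy$ is covered by the slabs chosen for the point of the
net nearest to $t$.

After a dilation by a constant factor, apply~\eqref{eq:GGW} with
$\alpha=r-\eps/2$ to the restriction of $\widetilde\nu$ to the set of
points lying in at least $\delta^{\zeta-1}$ slabs. If $\zeta$ is small
enough, this set has measure $O(\delta^{\eps/4})$. The other points
contribute $O(\delta^\zeta)$ to the integral.
\end{proof}

\subsection{Short Weyl sums}

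Fix a smooth function $g:\R\to[0,1]$ which is supported in $(-1/2,1/2)$
and equals $1$ on $[-1/4,1/4]$. For real $v$ and $M\ge1$ put
$$
Y_M(v,\vx)=\frac1M\left|\sum_na_n\,g\left(\frac{n-v}M\right)
\e(P_\vx(n))\right|^2
$$
and
$$
\|\vz\|_{v,M}=\max_{1\le i\le d}M^i|P_\vz^{(i)}(v)|/i!.
$$
By the Taylor formula,
\begin{equation}\label{eq:norm}
\|\vz\|_{v,M/K}\le2^{d+1}K^{-1}\|\vz\|_{u,M}
\qquad\text{if }|v-u|\le M\text{ and }K\ge1.
\end{equation}
For $1\le K\le M$ we define
$$
E_{M,K}(u,\vx)=\Av_{|v-u|\le M/8}\ \sup_{\|\vz\|_{v,M/K}\le2}
Y_{M/K}(v,\vx+\vz).
$$
Thus $E_{M,K}(u,\vx)$ is small when the sums of length $M/K$ near $u$ have
better than square-root cancellation in mean square.

The next lemma passes from one length to a much shorter one. It needs no
information about the sums on a small exceptional set. Its first step is
an uncertainty principle of the type used by Donoho and Stark~\cite{DoSt}.
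Restriction estimates have been used to prove such principles by Iosevich
and Mayeli~\cite{IoMa}.

\begin{lemma}\label{lem:unc}
Fix $\eps>0$. Let $H=N^\eps\le L\le M\le N$ and $R=LH^2$. Let
$\ell(t)=(t-v)/M$ and $\|\vx-\vx'\|_{v,M}\le2$. Suppose that
$\cX\subseteq[-R,R]^2$ satisfies $\lambda(\cX)\le L^{3/2}$ and
$$
\int_{[-R,R]^2\setminus\cX}Y_M(v,\vx'+\beta_1\ell+\beta_2\ell^2)\,d\beta
\le R^2\Theta,
$$
where $\Theta\ge N^{-1}$. Then $E_{M,L}(v,\vx)\ll H^4\Theta$.
\end{lemma}

\begin{proof}
The integrand is $|F(\beta)|^2$, where, with $\tau_n=\ell(n)$,
$$
F(\beta)=M^{-1/2}\sum_na_ng(\tau_n)\e(P_{\vx'}(n))
\e(\beta_1\tau_n+\beta_2\tau_n^2)\ll N^{1/2}.
$$
Put $U=LH$. Fix a Schwartz function $\psi$ on $\R^2$ with $|\psi|\ge1$ on
$[-1,1]^2$ and with compactly supported Fourier transform, and let
$G(\beta)=F(\beta)\psi(\beta/U)$. Then $\widehat G$ is supported within
distance $O(1/U)$ of the arc $\{(\tau,\tau^2):|\tau|\le1/2\}$.

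The Stein--Tomas theorem, see~\cite[Chapter~IX]{St}, states that
$$
\left\|\int_{-1}^1\varphi(\tau)\e(\beta_1\tau+\beta_2\tau^2)\,d\tau
\right\|_{L^6(\R^2)}\ll\|\varphi\|_{L^2[-1,1]}.
$$
We apply it on each vertical translate of the parabola and integrate over
the translates. By the Minkowski and Cauchy--Schwarz inequalities,
$\|G\|_6\ll U^{-1/2}\|G\|_2$. Hence, by the H\"older inequality,
$$
\int_\cX|G|^2\le\lambda(\cX)^{2/3}\|G\|_6^2\ll H^{-1}\|G\|_2^2.
$$
So at least half of $\|G\|_2^2$ comes from outside $\cX$. Since $R/U=H$,
the complement of $[-R,R]^2$ contributes $O(N^{-10})$. Therefore
$$
\int_{[-U,U]^2}|F|^2\le\|G\|_2^2\ll R^2\Theta.
$$
We can thus fix $\beta_2\in[-L,L]$ for which the function
$$
\Phi(\tau)=\int_{-U}^UF(\xi,\beta_2)\e(-\xi\tau)\,d\xi
$$
satisfies $\|\Phi\|_2^2\ll R^2\Theta/L=LH^4\Theta$.

Now let $v'=v+M\tau'$ with $|\tau'|\le1/8$, and let
$\|\vz\|_{v',M/L}\le2$. By~\eqref{eq:norm}, the vector $\vz'=\vx-\vx'+\vz$
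satisfies $\|\vz'\|_{v',M/L}\le3$. Consider
$$
h(\tau)=L^{1/2}g(L(\tau-\tau'))\,
\e\bigl(P_{\vz'}(v+M\tau)-\beta_2\tau^2\bigr).
$$
It is supported where $|\tau-\tau'|\le1/L$, and there $g(\tau)=1$. Also
$h^{(k)}\ll L^{k+1/2}$ for each fixed $k\ge0$, so that
$\widehat h(\xi)\ll L^{-1/2}(1+|\xi|/L)^{-k}$. By Fourier inversion,
\begin{align*}
Y_{M/L}(v',\vx+\vz)
&=\left|\int_\R F(\xi,\beta_2)\widehat h(\xi)\,d\xi\right|^2
=\left|\int_\R\Phi(\tau)h(\tau)\,d\tau+O(N^{-10})\right|^2\\
&\ll\int_{|\tau-\tau'|\le1/L}|\Phi(\tau)|^2\,d\tau+N^{-10}.
\end{align*}
This bound is uniform in $\vz$. Averaging over $\tau'$ gives
$$
E_{M,L}(v,\vx)\ll L^{-1}\|\Phi\|_2^2+N^{-10}\ll H^4\Theta,
$$
as required.
\end{proof}

\subsection{Propagation of smallness}

In this subsection $d\ge5$. We fix $u$ and $1\le K\le M$, we write $\Av_v$
for the average over $|v-u|\le M/8$, and we put
$$
\ell_v(t)=\frac{K(t-v)}M,\qquad
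\vz_{v,\beta}=\beta_1\ell_v+\beta_2\ell_v^2.
$$
For a function $f$ on $\R^d$ let
$$
f_v(\vx)=\Av_{|\xi|\le1}f(\vx-\xi\ell_v^5).
$$
We show that, on average over $v$, this makes $f$ almost invariant under
large linear and quadratic shifts. This is an $L^2$ smoothing estimate of
the kind familiar in the theory of projections, see~\cite{PeSc}.

\begin{lemma}\label{lem:inv}
For $f\in L^2(\R^d)$, $R\ge1$ and $\beta\in[-R,R]^2$ we have
$$
\Av_v\int_{\R^d}|f_v(\vx+\vz_{v,\beta})-f_v(\vx)|^2\,d\vx
\ll R^{1/3}K^{-1}\|f\|_2^2.
$$
\end{lemma}

\begin{proof}
Write $v=My/K$, so that $y$ runs over an interval of length $K/4$. A
frequency $\omega\in\R^d$ is a linear form on polynomials which vanishes
on constants. Hence
$$
q(y)=\langle\omega,\ell_v^5\rangle=\langle\omega,(Kt/M-y)^5\rangle
$$
is a polynomial of degree at most $4$, with
$$
q^{(3)}(y)=-60\langle\omega,\ell_v^2\rangle,\qquad
q^{(4)}(y)=120\langle\omega,\ell_v\rangle.
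$$
We have $\widehat f_v(\omega)=\widehat f(\omega)\sin(2\pi q)/(2\pi q)$. By
the Plancherel theorem it is enough to show that, uniformly in $\omega$,
\begin{equation}\label{eq:mult}
\int_\R\min\{1,|q|^{-2}\}\min\{1,R^2|q^{(i)}|^2\}\,dy\ll R^{1/3},
\qquad i=3,4.
\end{equation}

If $|q^{(i)}|\ge\rho$ on an interval, then $|q|\le V$ on a subset of it of
measure $O((V/\rho)^{1/i})$. This is the standard sublevel set estimate,
see~\cite{CCW}. The set where $|q^{(i)}|\ge\rho$ consists of at most two
intervals. So for integers $a,b\ge0$ the set
$$
\{y:~|q(y)|\le2^a,\ |q^{(i)}(y)|\ge2^{-b}/R\}
$$
has measure $O((2^{a+b}R)^{1/3})$. The integrand in~\eqref{eq:mult} is at
most the sum of the indicator functions of these sets with coefficients
$16\cdot4^{-a-b}$, and~\eqref{eq:mult} follows.
\end{proof}

We now combine the last two lemmas. Let
$\sU=\{\vz:\|\vz\|_{u,M}\le1\}$.

\begin{lemma}\label{lem:prop}
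Fix $\eps>0$. Let $H=N^\eps$, $K\ge H^{200}$, $L=K^{11/10}$,
$KL\le M\le N$ and $\Theta\ge N^{-1}$. Let $\nu$ be a measure on $\R^d$ of
mass at most $1$ and let $\sB$ be a parallelepiped. Suppose that
\begin{itemize}
\item[(i)] $E_{M,K}(u,\vx)\le\Theta$ for $\nu$-almost all $\vx$;
\item[(ii)] for $\nu$-almost all $\vx$ we have
$\vx+\sU+\xi\ell_v^5\subseteq\sB$ whenever $|\xi|\le1$ and $|v-u|\le M/8$;
\item[(iii)] $\nu(\vx+\sU)\le H\lambda(\sU)/\lambda(\sB)$ for all
$\vx\in\R^d$.
\end{itemize}
Then
$$
\Av_v\,\nu\{\vx:~E_{M/K,L}(v,\vx)>H^8\Theta\}\ll H^{-1}.
$$
\end{lemma}

\begin{proof}
Put $f(\vx)=\nu(\vx+\sU)/\lambda(\sU)$, $\Lambda=H/\lambda(\sB)$ and
$R=LH^2$. By~(iii) we have $f\le\Lambda$, and so $f_v\le\Lambda$ and
$\|f\|_2^2\le\Lambda$. The function $f_v$ is the density of
\begin{equation}\label{eq:xprime}
\vx'=\vx+\vz+\xi\ell_v^5,
\end{equation}
where $\vx$ is distributed according to $\nu$, and $\vz\in\sU$ and
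$\xi\in[-1,1]$ are uniform and independent. By~\eqref{eq:norm} we have
$\|\vx'-\vx\|_{v,M/K}\le2$. Writing $Y_v=Y_{M/K}(v,\cdot)$, we see from~(i)
that
\begin{equation}\label{eq:Yf}
\Av_v\int_{\R^d}Y_vf_v\le\Theta.
\end{equation}

Let $\Av_\beta$ be the average over $[-R,R]^2$. Call a pair $(v,\vx')$
\emph{good} if
\begin{gather}
f_v(\vx')\ge\Lambda H^{-2},\label{eq:a}\\
\Av_\beta|f_v(\vx'+\vz_{v,\beta})-f_v(\vx')|^2
\le H\Lambda^2R^{1/3}K^{-1},\label{eq:b}\\
\Av_\beta\,(Y_vf_v)(\vx'+\vz_{v,\beta})\le H\Lambda\Theta.\label{eq:c}
\end{gather}
We claim that each condition fails on a set of mass $O(H^{-1})$ for the
measure $f_v(\vx')\,d\vx'$ averaged over $v$. For~\eqref{eq:a} this mass
is at most $\Lambda H^{-2}\lambda(\sB)=H^{-1}$, by~(ii). Since
$f_v\le\Lambda$, Lemma~\ref{lem:inv} shows that the left side
of~\eqref{eq:b} has integral $O(\Lambda^2R^{1/3}K^{-1})$. Similarly,
by~\eqref{eq:Yf}, the left side of~\eqref{eq:c} has integral at most
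$\Lambda\Theta$. The Markov inequality now gives the claim.

For a good pair let
$$
\cX=\{\beta\in[-R,R]^2:~f_v(\vx'+\vz_{v,\beta})<\Lambda H^{-2}/2\}.
$$
From~\eqref{eq:a}, \eqref{eq:b} and $L^{5/6}=K^{11/12}$ we obtain
$$
\lambda(\cX)\le16H^5R^{7/3}K^{-1}=16H^{29/3}K^{-1/12}L^{3/2}\le L^{3/2},
$$
while~\eqref{eq:c} gives
$$
\int_{[-R,R]^2\setminus\cX}Y_v(\vx'+\vz_{v,\beta})\,d\beta
\le8R^2H^3\Theta.
$$
We apply Lemma~\ref{lem:unc} with $M/K$ in place of $M$. It shows that
$E_{M/K,L}(v,\vx)\ll H^7\Theta$ for any $\vx$ related to $\vx'$
by~\eqref{eq:xprime}. Hence, if $E_{M/K,L}(v,\vx)>H^8\Theta$, then no
choice of $\vz$ and $\xi$ leads to a good pair. The result follows from
the claim.
\end{proof}

\subsection{Fourth moments}

Here $d\ge3$ and $N=2^m$. The letters $I,J,J'$ denote dyadic subintervals
of $[N,2N)$ of length at least $1$, regarded as sets of integers, and
$$
S_I(\vx)=\sum_{n\in I}a_n\e(P_\vx(n)).
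$$
The proof below uses the biorthogonality argument of C\'ordoba and
Fefferman, together with a decomposition of square functions in the spirit
of the high--low method of Guth, Maldague and Wang~\cite{GMW}.

\begin{lemma}\label{lem:four}
Fix $0<\kappa<1/2$. Let $\mu$ be a probability measure on $[0,1)^d$ and
let $\cG=\cG_m(\Delta-\kappa(d-1),A)$. Then, uniformly in $A\ge1$, in $I$
and in powers of two $1\le M\le N$,
\begin{gather}
\int_\cG|S_I|^4\,d\mu\ll A|I|^2(N/|I|)^{2\kappa},\label{eq:four}\\
\int_\cG\Bigl|\frac1N\sum_{|J|=M}|S_J|^2-1\Bigr|^2d\mu
\ll A(M/N)^{1-2\kappa}.\label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
We first replace $\mu$ by smoother weights. Let
$\rho(\vx)=N^\Delta\mu(\sC_m(\vx))\mathbf 1_\cG(\vx)$. For $0\le k\le m$
put $|\vx|_k=\max_j2^{j(m-k)}|x_j|$ and
$$
w_k(\vx)=\sup_{\vz\in\R^d}\rho(\vz)(1+|\vx-\vz|_k)^{-d-1}.
$$
These functions increase with $k$. By~\eqref{eq:G}, on each box
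$\sC=\sC_{m-k}(\vz)$ we have
$\rho\le A2^{\kappa(d-1)k}\mu(\sC)/\lambda(\sC)$. Bounding the supremum by
a sum over these boxes, we get $\int w_k\ll A2^{\kappa(d-1)k}$. Here and
below, integrals with no measure indicated are Lebesgue integrals over
$\R^d$.

Let $W_M=w_k$, where $k$ is the least integer with
$2^{(d-1)k}\ge(N/M)^2$. As $d\ge3$, we have $k\le m$. Thus
\begin{equation}\label{eq:W}
\int W_M\ll A(N/M)^{2\kappa},\qquad
w_0\le W_M\le W_{M'}\quad\text{for }M'\le M.
\end{equation}

Let $\varphi\ge0$ be a trigonometric polynomial whose frequencies satisfy
$\omega_j\ll N^j$. It is reproduced by convolution with a fixed Schwartz
function rescaled to the boxes $\sC_m$, and therefore
\begin{equation}\label{eq:transfer}
\int_\cG\varphi\,d\mu\ll\int\varphi\,w_0.
\end{equation}

Next we prove an orthogonality relation. Since
$w_k(\vx+\vy)\le(1+|\vy|_k)^{d+1}w_k(\vx)$, convolution with a suitable
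nonnegative Schwartz function gives $\widetilde W_M\asymp W_M$ whose
Fourier transform is supported where $|\omega_j|\le2^{j(m-k)}$ for all
$j$. Hence the integral of
$\e(P_\vx(n_1)-P_\vx(n_2)-P_\vx(n_3)+P_\vx(n_4))$ against
$\widetilde W_M$ vanishes unless
\begin{equation}\label{eq:quad}
|n_1^j-n_2^j-n_3^j+n_4^j|\le M^2N^{j-2},\qquad j=d-1,d.
\end{equation}
Suppose that~\eqref{eq:quad} holds with $n_i\in[N,2N)$ and
$|n_1-n_2|\ge M$. Put $u_i=(n_i/N)^{d-1}$, $\delta=M/N\le1/2$ and
$h=u_1-u_2$, so that $|h|\gg\delta$. Then $|u_3-u_4-h|\le\delta^2$, and
for $\chi(u)=u^{d/(d-1)}$ we have
$$
|h||u_2-u_4|\ll|\chi(u_2+h)-\chi(u_2)-\chi(u_4+h)+\chi(u_4)|\ll\delta^2.
$$
It follows that $|n_1-n_3|+|n_2-n_4|\ll M$.

Call a pair $(J,J')$ of intervals of length $M$ \emph{separated} if
$|n-n'|\ge M$ for all $n\in J$ and $n'\in J'$. We have shown that in
$L^2(\widetilde W_M)$ each product $S_J\overline{S_{J'}}$ over a separated
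pair is orthogonal to all but $O(1)$ of the others. So for any set
$\mathcal P$ of separated pairs of length $M$,
\begin{equation}\label{eq:orth}
\int\Bigl|\sum_{(J,J')\in\mathcal P}S_J\overline{S_{J'}}\Bigr|^2W_M
\ll\sum_{(J,J')\in\mathcal P}\int|S_J|^2|S_{J'}|^2W_M.
\end{equation}

For $M\le|I|$ let $Q_{I,M}=\sum_{J\subseteq I,\,|J|=M}|S_J|^2$. When
$|S_I|^2$ is expanded over pairs of length $M$, those that are not
separated contribute at most $3Q_{I,M}$ in absolute value. Thus
\begin{equation}\label{eq:CF}
\int|S_I|^4W_M\ll\int Q_{I,M}^2W_M.
\end{equation}

Let $B$ be the least number such that
$\int|S_I|^4W_{|I|}\le BA|I|^2(N/|I|)^{2\kappa}$ for all $I$. The function
$Q_{I,M}-|I|$ is a sum over pairs $n\ne n'$ lying in one interval of
length $M$. Assign to each such pair the largest $M'$ for which the
intervals of length $M'$ containing $n$ and $n'$ are separated. Then
$1\le M'<M$, and these intervals are at distance $O(M')$. This writes
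$Q_{I,M}-|I|$ as a sum over $M'$ of sums of the form in~\eqref{eq:orth},
in each of which any interval occurs $O(1)$ times. By~\eqref{eq:W},
\eqref{eq:orth} and $\kappa<1/2$,
\begin{equation}\label{eq:Q}
\begin{split}
\int(Q_{I,M}-|I|)^2W_M
&\ll\Biggl(\sum_{M'<M}\Bigl(\sum_{J\subseteq I,\,|J|=M'}
\int|S_J|^4W_{M'}\Bigr)^{1/2}\Biggr)^2\\
&\ll BA|I|M(N/M)^{2\kappa}.
\end{split}
\end{equation}

Let $K$ be a power of two. If $|I|\ge K$ we use~\eqref{eq:W},
\eqref{eq:CF} and~\eqref{eq:Q} with $M=|I|/K$, and otherwise we use
$|S_I|\le|I|$. This gives
$$
B\ll K^2+BK^{2\kappa-1},
$$
with an implied constant independent of $K$. Taking $K$ to be a large
constant, we obtain $B\ll1$. Now~\eqref{eq:four} and~\eqref{eq:var} follow
from~\eqref{eq:transfer}, the definition of $B$, and~\eqref{eq:Q} with
$I=[N,2N)$.
\end{proof}

\section{Proofs of scarcity of exceptional Weyl sums}

\subsection{Proof of Theorem~\ref{thm:main}}

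\subsubsection{Preamble}

If $\sigma_\va(\vx)<1/2$, then all sums over subintervals of $[1,N]$ of
length slightly less than $N$ have better than square-root cancellation.
We show that, on a set of large dimension, this property passes to shorter
and shorter sums. After a bounded number of steps we arrive at sums with
one term, which gives a contradiction. The hypothesis on the dimension is
used to verify condition~(iii) of Lemma~\ref{lem:prop} at each step.

We may assume that $d>256$. Put
$$
r=\lceil\sqrt{6d}\,\rceil,\qquad s=\lceil2\sqrt{rd}\,\rceil.
$$
Then $r\le2.52\sqrt d<d$ and $s\le3.18d^{3/4}+1\le4d^{3/4}<d$.

Suppose that $\dim\cZ_{\va,d}>s$. By countable stability, there are
$\eta\in(0,1/2)$ and $C_0>0$ such that the Borel set of $\vx\in[0,1)^d$
with
\begin{equation}\label{eq:small}
|S_{\va,d}(\vx;n)|\le C_0n^{1/2-\eta},\qquad n=1,2,\ldots,
\end{equation}
has dimension greater than $s$. Let $\mu$ be a Frostman measure on it. The
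bound~\eqref{eq:frost} with $h=s$ has exponent $s(s+1)/2>2rd$. By
Lemma~\ref{lem:scales} there are arbitrarily large $N=2^m$ for which
\begin{equation}\label{eq:Gbig}
\cG=\cG_m(2rd,1)\qquad\text{satisfies}\qquad\mu(\cG)\gg1.
\end{equation}
We fix such an $N$. For an interval $I\subseteq[0,N]$ let
$$
\mathfrak b(M,K,\Theta;I)
=\frac1N\int_I\mu\{\vx\in\cG:~E_{M,K}(u,\vx)>\Theta\}\,du.
$$

\subsubsection{The inductive step}

\begin{lemma}\label{lem:step}
Fix $0<\vartheta\le(10/11)^2$ and $0<\eps\le\vartheta/2000$. Let
$$
H=N^\eps,\qquad M=N^{1-\vartheta},\qquad K=N^{\vartheta/10},
\qquad\Theta\ge N^{-1}.
$$
Let $I'$ be obtained from $I\subseteq[0,N]$ by removing an interval of
length $M/8$ at each end. Then, as $N\to\infty$,
$$
\mathfrak b(M/K,K^{11/10},H^8\Theta;I')\le\mathfrak b(M,K,\Theta;I)+o(1).
$$
\end{lemma}

\begin{proof}
Put $T=N/M=N^\vartheta$. For an integer $w\ge0$ let $\sD_w(\vx)$ be the
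dyadic box containing $\vx$ with side lengths $2^wN^{-j}$, $j=1,\ldots,d$.
Thus $\sD_0(\vx)=\sC_m(\vx)$. Let $w_1=\lfloor r\log_2T\rfloor\le dm$. For
$\vx\in\cG$ let $w(\vx)$ be the least $w\in\{0,\ldots,w_1\}$ which
maximises
$$
2^{-rw}\mu(\sD_w(\vx)).
$$

We first show that $w(\vx)$ is usually large. The box $\sD_{w_1}(\vx)$
contains $\sC_{m-k}(\vx)$ with $k=\lfloor w_1/d\rfloor$. So~\eqref{eq:G}
gives $\mu(\sD_{w_1}(\vx))\gg2^{2rw_1}\mu(\sD_0(\vx))$. By maximality and
$r^2\ge6d$,
$$
\mu(\sD_{w(\vx)}(\vx))\ge2^{-rw_1}\mu(\sD_{w_1}(\vx))
\gg2^{rw_1}\mu(\sD_0(\vx))\gg T^{6d}\mu(\sD_0(\vx)).
$$
Each box $\sD_w$ contains $2^{dw}$ boxes $\sD_0$, and therefore
$$
\mu\{\vx\in\cG:~w(\vx)=w\}\ll2^{dw}T^{-6d}.
$$
We discard the points with $2^{w(\vx)}<T^{11/2}$. They have measure
$O(T^{-d/2})$.

We divide the remaining points into classes $\cG(\sD)$ according to the
box $\sD=\sD_{w(\vx)}(\vx)$. Boxes with the same $w$ are disjoint, so
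\begin{equation}\label{eq:sumD}
\sum_\sD\mu(\sD)\ll\log N.
\end{equation}
Fix a class, let $\vx^0$ be the lower corner of $\sD$, and put $W=2^w$.
Then
\begin{equation}\label{eq:Wrange}
T^{11/2}\le W\le T^r.
\end{equation}
Let $\nu_\sD$ be the restriction of $\mu/\mu(\sD)$ to $\cG(\sD)$. We use
the coordinates
$$
y_j=N^j(x_j-x_j^0)/W,\qquad\text{so that}\qquad
P_{\vx-\vx^0}(Nt)=WP_\vy(t).
$$
In these coordinates $\sD$ is the unit cube, and for $0\le w'\le w$ the
boxes $\sD_{w'}\subseteq\sD$ are its dyadic subcubes of side $2^{w'-w}$.
If such a box meets $\cG(\sD)$, then maximality gives
$\mu(\sD_{w'})\le2^{r(w'-w)}\mu(\sD)$. Thus Lemma~\ref{lem:proj} applies
to $\nu_\sD$ with $\delta=1/W$. We use it with $\eps/(2d)$ in place of
$\eps$, and obtain sets $\cA_t$.

Let $u=Nt\in I$, and let $\nu$ be the restriction of $\nu_\sD$ to the
points of $\cA_t$ with $E_{M,K}(u,\vx)\le\Theta$. We check the conditions
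of Lemma~\ref{lem:prop}. The inequalities $K\ge H^{200}$ and
$K^{21/10}\le M$ follow from the bounds on $\eps$ and $\vartheta$, and~(i)
holds by definition.

Put $q_i=P_\vy^{(i)}(t)/i!$ for $i=1,\ldots,d$. This linear change of
coordinates is bounded and has a bounded inverse. In the new coordinates a
translate of $\sU$ is a box with half-sides $T^i/W$. Let $\sB$ be given by
$$
|q_i|\le C\max\{1,T^i/W\},\qquad i=1,\ldots,d,
$$
where $C$ is a large constant. The points of $\sD$ have coordinates
$O(1)$. Adding $\xi\ell_v^5$ changes them by $O((KT)^5/W)$, which is
$O(1)$ since $(KT)^5=T^{11/2}\le W$. This proves~(ii).

By~\eqref{eq:Wrange} we have $T^i/W\ge1$ for $i>r$, and so
$$
\frac{\lambda(\sU)}{\lambda(\sB)}\asymp\prod_{i=1}^r\min\{1,T^i/W\}.
$$
The image under $\pi_t$ of the intersection of $\sD$ with a translate of
$\sU$ lies in a box whose sides are at least $\delta$ and of order
$\min\{1,T^i/W\}$, $i=1,\ldots,r$. Since $W\le N^d$, Lemma~\ref{lem:proj}
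gives
$$
\nu(\vx+\sU)\ll W^{\eps/(2d)}\frac{\lambda(\sU)}{\lambda(\sB)}
\le H^{1/2}\frac{\lambda(\sU)}{\lambda(\sB)},
$$
which proves~(iii). Lemma~\ref{lem:prop} now yields
\begin{multline*}
\Av_{|v-u|\le M/8}\nu_\sD\{\vx:~E_{M/K,K^{11/10}}(v,\vx)>H^8\Theta\}\\
\le\nu_\sD\{\vx:~E_{M,K}(u,\vx)>\Theta\}
+\nu_\sD(\sD\setminus\cA_{u/N})+O(H^{-1}).
\end{multline*}

We multiply by $\mu(\sD)/N$, integrate over $u\in I$ and sum over the
classes. For any function $b\ge0$ we have
$$
\int_{I'}b(v)\,dv\le\int_I\Av_{|v-u|\le M/8}b(v)\,du.
$$
By~\eqref{eq:sumD} and Lemma~\ref{lem:proj}, we obtain the required
inequality with the error $O(T^{-d/2}+(T^{-c}+H^{-1})\log N)$.
\end{proof}

\subsubsection{Concluding the proof}

Fix an integer $J\ge2$ with $(10/11)^{J-1}\le\eta$. For $j=0,\ldots,J$ put
$$
\vartheta_j=(10/11)^{J-j},\qquad M_j=N^{1-\vartheta_j},\qquad
K_j=N^{\vartheta_j/10}.
$$
Then $M_{j+1}=M_j/K_j$, $K_{j+1}=K_j^{11/10}$ and $M_J=1$. Let
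$$
\eps=\min\{\vartheta_0/2000,\ \eta/(32J)\}.
$$
Note that $J$ and $\eps$ depend only on $\eta$.

If $\|\vz\|_{v,M_1}\le2$, then $t\mapsto g((t-v)/M_1)\e(P_\vz(t))$ has
total variation $O(1)$. Hence, by~\eqref{eq:small} and partial summation,
for $\mu$-almost all $\vx$ and all $v\in[0,N]$ we have
$$
Y_{M_1}(v,\vx+\vz)\ll N^{1-2\eta}/M_1\le N^{-\eta}.
$$
Therefore
$$
\mathfrak b(M_0,K_0,N^{-\eta/2};[N/4,3N/4])=0.
$$

We apply Lemma~\ref{lem:step} with $\vartheta=\vartheta_j$ for
$j=0,\ldots,J-2$. In total the interval shrinks by $o(N)$, and the
threshold grows by a factor of at most $H^{8J}\le N^{\eta/4}$. Thus
$$
\mathfrak b(M_{J-1},K_{J-1},N^{-\eta/4};[N/3,2N/3])=o(1).
$$
In view of~\eqref{eq:Gbig}, there are $\vx$ and $u\in[N/3,2N/3]$ with
$$
\Av_{|v-u|\le M_{J-1}/8}Y_1(v,\vx)\le E_{M_{J-1},K_{J-1}}(u,\vx)
\le N^{-\eta/4}.
$$
However, if $v$ is within $1/4$ of a positive integer $n$, then
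$Y_1(v,\vx)=|a_n|^2=1$. Since $M_{J-1}=N^{1/11}$, the left side is at
least $1/2-o(1)$. This contradiction shows that
$\dim\cZ_{\va,d}\le s\le4d^{3/4}$.

\subsection{Proof of Theorem~\ref{thm:gap}}

Suppose that the Borel set in the statement has dimension greater than
some $s>d-(d-1)/(2d)$, and let $\mu$ be a Frostman measure on it. The
bound~\eqref{eq:frost} with $h=d$ has exponent
$$
\gamma_0=\Delta-d(d-s)>\Delta-(d-1)/2.
$$
Choose $\kappa\in(0,1/2)$ with $\gamma=\Delta-\kappa(d-1)<\gamma_0$. Let
$K$ be a power of two and let $N=2^m\ge K$. By~\eqref{eq:var},
$$
\int_{\cG_m(\gamma,1)}\Bigl|\frac1N\sum_{|J|=N/K}|S_J|^2-1\Bigr|^2d\mu
\ll K^{2\kappa-1},
$$
uniformly in $K$ and $m$. The inner sum has $K$ terms, and each $S_J$ is a
difference of two Weyl sums of length at most $2N$. So for fixed $K$ the
integrand tends to $1$ almost everywhere, and hence in measure, as
$m\to\infty$. It follows that
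$$
\limsup_{m\to\infty}\mu(\cG_m(\gamma,1))\ll K^{2\kappa-1}.
$$
Letting $K\to\infty$, we contradict Lemma~\ref{lem:scales}.

\subsection{Proof of Theorem~\ref{thm:erg}}

Write the entropy as $\gamma_0\log2$, so that
$\gamma_0>(d^2+1)/2=\Delta-(d-1)/2$. Again choose $\kappa\in(0,1/2)$ with
$\gamma=\Delta-\kappa(d-1)<\gamma_0$. The boxes $\sC_k$ are the cylinders
of a generating partition for the map~\eqref{eq:map}. By the
Shannon--McMillan--Breiman theorem,
$\mu(\sC_k(\vx))=2^{-\gamma_0k+o(k)}$ for $\mu$-almost all $\vx$. Fix a
small $\eps>0$ and let $N=2^m$. Then almost every $\vx$ lies in
$\cG_m(\gamma,N^\eps)$ for all large $m$.

Summing~\eqref{eq:four} over all dyadic $I\subseteq[N,2N)$, we get
$$
\mu\bigl\{\vx\in\cG_m(\gamma,N^\eps):~
\max_I|S_I(\vx)|>N^{1/2+\eps}\bigr\}\ll N^{-3\eps}.
$$
Every initial segment of $[N,2N)$ is a disjoint union of $O(\log N)$
dyadic intervals. Hence the Borel--Cantelli lemma gives
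$\sigma_\va(\vx)\le1/2+\eps$ almost everywhere.

Now take a power of two $M\asymp N^{1-2\eps/(1-2\kappa)}$.
By~\eqref{eq:var}, the set of $\vx\in\cG_m(\gamma,N^\eps)$ with
$\sum_{|J|=M}|S_J(\vx)|^2<N/2$ has measure $O(N^{-\eps})$. So for almost
every $\vx$ and all large $m$ there is $J\subseteq[N,2N)$ with
$|S_J(\vx)|^2\ge M/2$. This gives
$\sigma_\va(\vx)\ge1/2-\eps/(1-2\kappa)$. Letting $\eps\to0$ along a
sequence finishes the proof.

\section{Open problems and conjectures}

\subsection{The size of the exceptional set}

If $x_2,\ldots,x_d$ are rational and $x_1$ is irrational, then
$S_d(\vx;N)$ splits into finitely many bounded geometric sums. Hence
$$
1\le\dim\cZ_d\le4d^{3/4}.
$$
We expect the lower bound to be the truth, for the following reason.

\begin{conj}\label{conj:all}
If one of $x_2,\ldots,x_d$ is irrational, then $\sigma(\vx)\ge1/2$.
\end{conj}

Our arguments say nothing about individual points. The exponent $3/4$
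comes from the two conditions $r^2\gg d$ and $s^2\gg rd$. The first
ensures the lower bound in~\eqref{eq:Wrange}. The second is needed to
pass from cubes to the boxes $\sC_k$ in~\eqref{eq:frost}.

\subsection{Large values and monomial sums}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:gap} depend on the
freedom to choose $N$. This freedom is absent for the sets
$\cE_{\alpha,d}$, which are defined by the behaviour of the sums along a
possibly sparse sequence of lengths. Thus Theorem~\ref{thm:erg} does not
settle the following question.

\begin{question}
Is it true that $\sup_{\alpha>1/2}\dim\cE_{\alpha,d}<d$ for $d\ge3$?
\end{question}

Both of our methods need at least two coefficients to vary, so we also
leave open the case of monomials.

\begin{question}
For $d\ge3$, does the set of $x\in[0,1)$ with
$\sum_{n\le N}\e(xn^d)=o(N^{1/2})$ have dimension less than $1$?
\end{question}

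\end{document}
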